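# Central configurations of $n$ bodies in dimension $n-2$ are finite outside a set of masses of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central configuration of $n$ bodies is a Dziobek configuration if it spans an affine space of dimension $n-2$. Moeckel proved that there are finitely many of them when the masses avoid an algebraic hypersurface. We prove, for every $n$, that the masses which carry infinitely many lie in an algebraic set of codimension two. This is the form that Albouy and Kaloshin gave to their theorem on five bodies in the plane. For configurations that do not lie on a sphere we also give an explicit list of relations, one of which every exceptional mass vector satisfies. For the logarithmic potential there are no exceptional masses, whatever the number of bodies. The proofs compare the derivatives of the critical value with respect to the masses at two kinds of places of a curve of complex solutions. They use no computer.

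## 1. Introduction

Let $q_1,\dots,q_n$ be distinct points of a Euclidean space, with positive masses $m_1,\dots,m_n$, centre of mass $q_G$ and mutual distances $r_{ij}$. They form a *central configuration* if, for some $\lambda\in\mathbb R$,

$$\lambda\,(q_i-q_G)=\sum_{j\ne i}m_j\,\frac{q_i-q_j}{r_{ij}^{3}}\qquad(i=1,\dots,n).\tag{1.1}$$

Wintner [Win41] conjectured that given masses have only finitely many central configurations up to similarity. The planar case is Smale's sixth problem [Sma98].

In the plane, Hampton and Moeckel [HM06] settled four bodies. Albouy and Kaloshin [AK12] treated five bodies outside a set of masses of codimension two. Tomar [Tom26a], Chen and Tong [CT26] and Liu and Liu [LL26a] removed that set, and Tomar [Tom26b] went on to six bodies. For an arbitrary number of bodies, Liu and Liu [LL26c] proved finiteness outside a hypersurface.

A central configuration is a *Dziobek configuration* if its affine hull has dimension $n-2$. These are the noncollinear planar configurations of four bodies, the nonplanar spatial configurations of five, and so on. Moeckel [Moe01] proved that they are finite in number outside a hypersurface of masses; see also Dias [Dia26]. For five bodies, Hampton and Jensen [HJ11] made the exceptional set explicit, and Liu and Liu [LL26b] showed that it is empty. For general $n$ we know of no published improvement of Moeckel's theorem. We gain one codimension.

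**Theorem 1.1.** *For every $n\ge4$ there is an algebraic set $\mathcal A\subset\mathbb R^n$ of dimension at most $n-2$ such that every $m\in(\mathbb R_{>0})^n\setminus\mathcal A$ has finitely many Dziobek configurations up to similarity.*

A generic path in the space of masses crosses hypersurfaces but misses $\mathcal A$. Along such a path the number of Dziobek configurations is therefore finite at every point, including the points of bifurcation.

We call a configuration *inscribed* if its bodies lie on a sphere. For a set $A$ of bodies put $M_A=\sum_{i\in A}m_i$. A *pairing* is a partition

$$\{1,\dots,n\}=I_+\sqcup I_-\sqcup A_1\sqcup B_1\sqcup\dots\sqcup A_r\sqcup B_r\qquad(r\ge0),$$

together with signs $\epsilon_1,\dots,\epsilon_r\in\{\pm1\}$. The sets $A_k$, $B_k$ are nonempty, and each of $I_+$, $I_-$ is empty or has at least two elements.

**Theorem 1.2.** *Suppose that the positive masses $m$ have infinitely many Dziobek configurations that are not inscribed. Then, for some pairing,*

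$$M_{I_+}-M_{I_-}+2\sum_{k=1}^r\epsilon_k\sqrt{M_{A_k}M_{B_k}}=0.\tag{1.2}$$

*In particular, for any positive $m_1,\dots,m_{n-1}$ this happens for at most finitely many values of $m_n$.*

A configuration with one body in the convex hull of the others is not inscribed. So Theorem 1.2 applies to all concave Dziobek configurations.

The logarithmic potential is obtained by replacing $r_{ij}^3$ with $r_{ij}^2$ in (1.1). For it the method leaves no exceptions.

**Theorem 1.3.** *For the logarithmic potential, every $n\ge4$ and all positive masses, there are finitely many Dziobek configurations up to similarity.*

For $n=4$ this is contained in the theorem of Hampton and Moeckel on four vortices [HM09].

These results fall short of the main question. They say nothing new about Smale's problem in the plane, and for the Newtonian potential we do not prove that the exceptional set is empty. Remark 6.1 shows where the known argument for five bodies stops.

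### The method

The proof of Theorem 1.1 has four parts.

*Curves and places.* As in [AK12] and [Tom26a], infinitely many configurations give an algebraic curve of complex solutions, which we study at its places. We work with Dziobek's coordinates $x_i$ and a Lagrange multiplier $c$, as Liu and Liu do for five bodies [LL26b]. Their analysis of the poles of $x$ and $c$ goes through a list of graphs on five vertices. We replace the list by one balancing identity, valid for all $n$ (§2).

*Poles of the multiplier.* If the configurations are not inscribed, $c$ has a pole. There the limits of all the $x_i$ are explicit nonzero real numbers, and the masses satisfy (1.2) (§3).

*Clusters of zero energy.* Suppose that curves exist over a whole hypersurface of masses. Along each curve, the gradient of the critical value with respect to the masses can then vary only in the normal direction. At a pole of $c$ we find that no component of the normal vanishes. At a pole of $x$ this forces a matrix of cube roots of unity to be singular. Such matrices appear for four-body clusters in [Tom26a, §5]. We show, by reduction modulo $3$, that the kernel is a line for every size of the cluster. The hypersurface then has an equation that omits a mass, which is a contradiction (§4).

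*Inscribed configurations.* On these $c$ vanishes and has no pole. We bound their dimension with a Möbius transformation of the coordinates (§5).

### Organization

In §2 we set up the equations, the curves and the balancing identity. In §3 we describe the poles of $x$ and $c$ and prove Theorem 1.2. We treat the clusters of zero energy in §4 and the inscribed configurations in §5. We prove Theorem 1.1 in §6 and Theorem 1.3 in §7.

## 2. Dziobek configurations and curves of them

### 2.1. The equations

The following form of the equations is classical [Dzi00], [Moe01], [LL26b]. We include the short proof.

**Lemma 2.1.** *Every Dziobek configuration can be scaled so that, for some $x\in\mathbb R^n\setminus\{0\}$ and $c\in\mathbb R$, the inverse distances $p_{ij}=r_{ij}^{-1}$ satisfy*

$$p_{ij}^3=1-x_ix_j,\qquad\sum_im_ix_i=0,\qquad\sum_{j\ne i}m_jx_j\,p_{ij}^{-2}=c\quad(i=1,\dots,n).\tag{2.1}$$

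*The vector $(m_ix_i)$ spans the space of affine dependences of the bodies. The configuration is inscribed if and only if $c=0$.*

*Proof.* The scalar products of (1.1) with $m_i(q_i-q_G)$ add up to an identity that shows $\lambda>0$. We scale so that $\lambda=\sum_im_i$. Then (1.1) reads

$$\sum_{j\ne i}a_{ij}(q_i-q_j)=0,\qquad a_{ij}=m_im_j(1-r_{ij}^{-3}).$$

Complete $(a_{ij})$ to a symmetric matrix with zero row sums. Each of its rows is an affine dependence of the bodies. These dependences form a line, spanned by a vector $\Delta$. Hence $a_{ij}=\kappa\Delta_i\Delta_j$ for some $\kappa\in\mathbb R$.

We have $\sum_{i<j}\Delta_i\Delta_jr_{ij}^2=-|\sum_i\Delta_iq_i|^2=0$ and $\sum_{i<j}\Delta_i\Delta_j=-\frac12\sum_i\Delta_i^2$. Therefore

$$\sum_{i<j}m_im_j(1-r_{ij}^{-3})(r_{ij}^2-1)=\frac\kappa2\sum_i\Delta_i^2 .$$

Every term on the left is nonnegative. They all vanish only for a regular simplex, whose dimension is $n-1$. So $\kappa>0$, and we put $x_i=\sqrt\kappa\,\Delta_i/m_i$. This gives the first two equations.

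The third holds with $c=\sum_jm_jx_j|q_j|^2$. This number vanishes if and only if $|q|^2$ agrees on the bodies with an affine function, that is, if and only if the bodies lie on a sphere. $\square$

Let $\mathcal S\subset(\mathbb R_{>0})^n\times\mathbb R^n$ be the set of all pairs $(m,x)$ obtained in this way. It is semialgebraic. The vector $x$ determines the distances, and the configuration determines $x$ up to sign. So $m$ has finitely many Dziobek configurations up to similarity if and only if the fibre $\mathcal S_m$ is finite. Let $\mathcal S^*$ and $\mathcal S^0$ be the parts of $\mathcal S$ on which $c\ne0$ and $c=0$, respectively.

### 2.2. The potential

Put

$$U=\sum_{i<j}m_im_jp_{ij},\qquad\phi_i=\sum_{j\ne i}m_jp_{ij},\qquad g_i=\phi_i+\tfrac13cx_i .$$

We multiply the last equation of (2.1) by $m_ix_i$ and use $x_ix_j=1-p_{ij}^3$. This gives

$$m_i(cx_i+\phi_i)=\sum_{j\ne i}m_im_j\,p_{ij}^{-2}.\tag{2.2}$$

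Summing over $i$, we obtain

$$U=\sum_{i<j}m_im_j\,p_{ij}^{-2}.\tag{2.3}$$

**Lemma 2.2.** *Along every differentiable path in $\mathcal S$ we have $dU=\sum_ig_i\,dm_i$.*

*Proof.* By (2.1), $\partial U/\partial x_i=-\frac13m_ic$. Also $\partial U/\partial m_i=\phi_i$. Differentiating $\sum_im_ix_i=0$ gives $\sum_im_i\,dx_i=-\sum_ix_i\,dm_i$, and the formula follows. $\square$

### 2.3. Places and balancing

Fix $m$. An *arc* is a nonconstant Nash map $t\mapsto x(t)$ from an open interval to $\mathcal S_m$. Every infinite semialgebraic subset of $\mathcal S_m$ contains an arc [BCR98].

On an arc the functions $x_i$, $p_{ij}$ and $c$ are algebraic over $\mathbb C(t)$. They generate the function field of a smooth projective complex curve $C$. The identities (2.1)–(2.3) hold on $C$. By Lemma 2.2, $U$ is a positive constant on $C$. Since some $x_i$ is not constant, some $x_i$ has a pole.

Let $P$ be a point of $C$, which we call a *place*, and let $s$ be a local parameter at $P$. All limits and all symbols $O$, $o$ refer to $s\to0$.

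Among the bodies with $x_i\not\equiv0$, we say that $i$ and $j$ are in the same *class* if $x_i/x_j\to1$. For a class $A$ let

$$A^*=\{j:\ x_ix_j\to1\text{ for }i\in A\}.$$

This set is empty or is a class, and in the second case $A^{**}=A$. The function $p_{ij}^{-2}$ has a pole at $P$ if and only if $x_ix_j\to1$, that is, if and only if $i\in A$ and $j\in A^*$ for some class $A$.

**Lemma 2.3 (balancing).** *For every class $A$ with $A^*\ne A$,*

$$\sum_{i\in A}m_i(cx_i+\phi_i)-\sum_{j\in A^*}m_j(cx_j+\phi_j)=O(1).$$

*Proof.* Insert (2.2) in both sums. The only unbounded terms are $m_im_jp_{ij}^{-2}$ with $i\in A$ and $j\in A^*$. Each of them occurs once in each sum. $\square$

## 3. Types of places and mass conditions

### 3.1. Poles of the coordinates

**Lemma 3.1.** *Suppose that some $x_i$ has a pole at $P$. Let $\alpha$ be the largest order of such a pole, and let $T$ be the set of bodies at which it is attained. Then:*

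(a) $2\le|T|<n$;

(b) $c=O(s^{\alpha/3})$;

(c) $\sum_{i\in A}m_i(cx_i+\phi_i)=O(1)$ *for every class $A\subset T$;*

(d) $g_j=o(s^{-2\alpha/3})$ *for every $j\notin T$.*

*Proof.* (a) The relation $\sum_im_ix_i=0$ gives $|T|\ge2$. If $T$ contained every body, all $p_{ij}^{-2}$ would vanish at $P$. Then (2.3) would give $U=0$.

(b) Every $p_{ij}$ is $O(s^{-2\alpha/3})$, and so is every $\phi_i$. Let $A\subset T$ be a class. For $j\in A^*$ the function $x_j$ has a zero of order $\alpha$. So $A^*\ne A$, all products $x_jx_k$ are bounded, and $\phi_j=O(1)$. Lemma 2.3 becomes

$$c\,\Big(\sum_{i\in A}m_ix_i-\sum_{j\in A^*}m_jx_j\Big)=-\sum_{i\in A}m_i\phi_i+O(1).\tag{3.1}$$

The $x_i$ with $i\in A$ have the same leading coefficient, and $M_A>0$. Hence the bracket has a pole of order exactly $\alpha$. This gives (b).

(c) By (b), $cx_j=O(1)$ for $j\in A^*$. Now use (3.1).

(d) For $j\notin T$ we have $x_jx_k=o(s^{-2\alpha})$ for all $k$, so $\phi_j=o(s^{-2\alpha/3})$. By (b), $cx_j=o(s^{-2\alpha/3})$ as well. $\square$

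### 3.2. Poles of the multiplier

**Proposition 3.2.** *Suppose that $c\not\equiv0$ on $C$. Then $c$ has a pole. At every pole of $c$ the following holds.*

(a) *Each $x_i$ has a finite nonzero limit $\xi_i$.*

(b) *Each $g_i$ has a pole.*

(c) *The masses satisfy (1.2) for some pairing.*

*Proof.* By Lemma 3.1(b), $c$ vanishes at the poles of $x$, and such poles exist. So $c$ is not constant and has a pole $P$. By the same lemma, all $x_i$ are finite at $P$. Hence so are all $p_{ij}$ and all $\phi_i$.

(a) For each $i$ the sum $\sum_{j\ne i}m_jx_jp_{ij}^{-2}=c$ has a pole. So $\xi_i\xi_j=1$ for some $j\ne i$. In particular $\xi_i\ne0$.

(b) This follows from (a), since $g_i=\frac13cx_i+O(1)$.

(c) The classes are the level sets of $i\mapsto\xi_i$. Let $I_\pm$ be the set of bodies with $\xi_i=\pm1$. By the proof of (a), neither of these sets has exactly one element. The other classes fall into pairs $A$, $B=A^*$, with values $\xi$ and $\xi^{-1}$.

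Dividing the identity of Lemma 2.3 by $c$ and passing to the limit, we obtain $M_A\xi=M_B\xi^{-1}$. Thus $\xi=\epsilon\sqrt{M_B/M_A}$ with $\epsilon=\pm1$, and

$$M_A\xi+M_B\xi^{-1}=2\epsilon\sqrt{M_AM_B}.$$

The relation $\sum_im_i\xi_i=0$ is now (1.2). $\square$

*Proof of Theorem 1.2.* If the fibre $\mathcal S^*_m$ is infinite, it contains an arc, and Proposition 3.2(c) gives (1.2). There are finitely many pairings. For each of them the left side of (1.2) is strictly monotone in $m_n$, so it vanishes for at most one value of $m_n$. $\square$

## 4. Clusters of zero energy

A *pattern* on a set $T$ of at least two bodies is a symmetric matrix $(\eta_{ij})_{i,j\in T}$ with zero diagonal whose other entries are cube roots of unity.

**Lemma 4.1.** *The kernel of a pattern has dimension at most one.*

*Proof.* The entries lie in $\mathbb Z[\omega]$, where $\omega=e^{2\pi i/3}$. Modulo the prime $1-\omega$, the pattern becomes the matrix over $\mathbb F_3$ with zero diagonal and all other entries equal to $1$. A vector $w$ in the kernel of this matrix satisfies $w_i=\sum_jw_j$ for all $i$, so it is constant. Hence some minor of size $|T|-1$ is nonzero modulo $1-\omega$. That minor is nonzero in $\mathbb C$. $\square$

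Consider all patterns, on proper subsets $T\subsetneq\{1,\dots,n\}$, whose kernel is spanned by a vector with no zero entry. For each of them fix such a vector $\tau$ and put

$$F(m)=\sum_{i\in T}\tau_i^3\,m_i^{-2}.\tag{4.1}$$

We obtain a finite set $\mathcal F$ of complex-valued functions on $(\mathbb R_{>0})^n$. The gradient of each $F\in\mathcal F$ is nowhere zero, and its components outside $T$ vanish.

**Proposition 4.2.** *In the setting of Lemma 3.1, suppose that $g_i=o(s^{-2\alpha/3})$ for every body $i$. Then $F(m)=0$ for some $F\in\mathcal F$.*

*Proof.* Let $A\subset T$ be a class. Since $cx_i+\phi_i=g_i+\frac23cx_i$, Lemma 3.1(c) gives

$$c\sum_{i\in A}m_ix_i=o(s^{-2\alpha/3}).$$

The sum has a pole of order exactly $\alpha$, so $c=o(s^{\alpha/3})$. Therefore

$$\phi_i=g_i-\tfrac13cx_i=o(s^{-2\alpha/3})\qquad(i\in T).\tag{4.2}$$

For $i\in T$ write $x_i=t_i^3s^{-\alpha}(1+o(1))$ with $t_i\in\mathbb C^*$. For distinct $i,j\in T$ the first equation of (2.1) gives

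$$p_{ij}=-\eta_{ij}\,t_it_j\,s^{-2\alpha/3}(1+o(1)),$$

where $(\eta_{ij})$ is a pattern on $T$. For $j\notin T$ we have $p_{ij}=o(s^{-2\alpha/3})$. So (4.2) says that

$$\sum_{j\in T}\eta_{ij}\,m_jt_j=0\qquad(i\in T).$$

By Lemma 4.1 the vector $(m_jt_j)$, which has no zero entry, spans the kernel of the pattern. By Lemma 3.1(a), $T$ is a proper subset. Hence $m_jt_j=\mu\tau_j$, where $\mu\ne0$ and $\tau$ is the vector fixed above for this pattern.

The leading term of $\sum_jm_jx_j=0$ is

$$0=\sum_{j\in T}m_jt_j^3=\mu^3\sum_{j\in T}\tau_j^3m_j^{-2}=\mu^3F(m).\qquad\square$$

**Theorem 4.3.** *The set $\mathcal E^*$ of positive masses for which $\mathcal S^*_m$ is infinite is semialgebraic and has dimension at most $n-2$.*

*Proof.* We decompose $\mathcal S^*$ into analytic semialgebraic cells, taking the masses as the first coordinates [vdDM96, §4]. The set $\mathcal E^*$ is the union of the base cells over which $\mathcal S^*$ has a cell of positive fibre dimension. So it is semialgebraic.

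Suppose that $\dim\mathcal E^*\ge n-1$. Then there are a connected Nash hypersurface $\mathcal M\subset(\mathbb R_{>0})^n$ and a Nash map $x\colon\mathcal M\times(0,1)\to\mathbb R^n$ such that $t\mapsto x(m,t)$ is an arc in $\mathcal S^*_m$ for every $m\in\mathcal M$.

*Step 1: the choice of the masses.* Each $F\in\mathcal F$ is analytic on $\mathcal M$. So it vanishes identically there or has a nowhere dense zero set. We fix $m\in\mathcal M$ such that every $F\in\mathcal F$ with $F(m)=0$ vanishes on all of $\mathcal M$. Let $\nu\ne0$ be a normal vector to $\mathcal M$ at $m$, and let $C$ be the curve of the arc over $m$.

*Step 2: the functions $g_i$.* By Lemma 2.2, the function $U$ on $\mathcal M\times(0,1)$ does not depend on $t$. It is therefore a function on $\mathcal M$. By the same lemma, its derivative along a tangent vector $\dot m$ at $m$ is $\sum_ig_i(m,t)\,\dot m_i$, for every $t$. Hence $g(m,t)-g(m,\frac12)$ is normal to $\mathcal M$. So there are constants $g_i^0$ and a meromorphic function $\sigma$ on $C$ such that

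$$g_i=g_i^0+\sigma\,\nu_i\qquad(i=1,\dots,n).\tag{4.3}$$

*Step 3: a pole of $c$.* By Proposition 3.2(b), no $g_i$ is constant on $C$. Hence

$$\nu_i\ne0\qquad\text{for all }i.\tag{4.4}$$

*Step 4: a pole of $x$.* Take a pole of $x$, with $\alpha$ and $T$ as in Lemma 3.1. There is a body $j\notin T$, and $g_j=o(s^{-2\alpha/3})$. By (4.3) and (4.4), $\sigma=o(s^{-2\alpha/3})$. Hence every $g_i$ is $o(s^{-2\alpha/3})$.

Proposition 4.2 now gives $F\in\mathcal F$ with $F(m)=0$. By Step 1, $F$ vanishes on $\mathcal M$. So its gradient at $m$ is a nonzero complex multiple of $\nu$. But this gradient has a zero component, which contradicts (4.4). $\square$

## 5. Inscribed configurations

**Proposition 5.1.** *The set $\mathcal S^0$ has dimension at most $n-1$.*

*Proof.* It suffices to bound, for each set $I$ of bodies, the dimension of the part $\mathcal S^0_I$ on which $x_i\ne0$ exactly for $i\in I$. We work near a point $(m,x)$ of this part, and all indices below run over $I$.

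Put $v_i=m_ix_i$. For $y\in\mathbb R^I$ near $x$, let $S(y)$ be the symmetric matrix with zero diagonal and with entries $(1-y_iy_j)^{-2/3}$. Then $S(x)=(r_{ij}^2)$. By (2.1),

$$S(x)v=0,\qquad\sum_iv_i=0 .$$

*Step 1: the kernel of $S(x)$ is $\mathbb Rv$.* The bodies of $I$ lie on a sphere of radius $\rho>0$ in their own affine hull. We put the origin at its centre, so that the hull is a linear space and $r_{ij}^2=2\rho^2-2\,q_i\cdot q_j$.

Let $S(x)w=0$, and put $b=\sum_jw_jq_j$. The affine function $q\mapsto\rho^2\sum_jw_j-q\cdot b$ vanishes at every $q_i$, hence on the hull. Evaluating it at $0$ and at $b$ gives $\sum_jw_j=0$ and $b=0$. So $w$ is an affine dependence, and $w\in\mathbb Rv$ by Lemma 2.1.

*Step 2: two equations.* By Step 1, for $y$ near $x$ the matrix $S(y)$ has exactly one eigenvalue $e(y)$ near $0$. This eigenvalue is simple and analytic in $y$, and it has an analytic eigenvector $w(y)$ with $w(x)=v$. Put $\ell(y)=\sum_iw_i(y)$.

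At a nearby point $(m',y)$ of $\mathcal S^0_I$ we have $e(y)=\ell(y)=0$. Moreover $(m'_i)_{i\in I}$ is proportional to $(w_i(y)/y_i)_{i\in I}$.

*Step 3: the differentials of $e$ and $\ell$ at $x$ are independent.* First,

$$|v|^2\,\frac{\partial e}{\partial y_i}(x)=v^{\mathsf T}\frac{\partial S}{\partial y_i}(x)\,v=\frac43\,v_i\sum_{j\ne i}m_jx_j^2\,r_{ij}^5\ne0 .$$

Next, for small real $\beta$ put $x_i^\beta=(x_i+\beta)/(1+\beta x_i)$. Then

$$1-x_i^\beta x_j^\beta=\frac{(1-\beta^2)(1-x_ix_j)}{(1+\beta x_i)(1+\beta x_j)} .$$

Hence $S(x^\beta)=(1-\beta^2)^{-2/3}D\,S(x)\,D$, where $D$ is diagonal with entries $(1+\beta x_i)^{2/3}$. So $e(x^\beta)=0$, and $w(x^\beta)=a(\beta)D^{-1}v$ for an analytic function $a$ with $a(0)=1$. Since $\sum_iv_i=0$,

$$\frac{d}{d\beta}\,\ell(x^\beta)\Big|_{\beta=0}=-\frac23\sum_im_ix_i^2\ne0 .$$

Thus $de\ne0$, and $d\ell$ does not vanish on the kernel of $de$.

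*Step 4: the count.* By Steps 2 and 3, $y$ ranges in a manifold of dimension $|I|-2$. It determines the masses in $I$ up to a common factor, and there are $n-|I|$ other masses. The dimension of $\mathcal S^0_I$ is therefore at most $(|I|-2)+1+(n-|I|)=n-1$. $\square$

## 6. Proof of Theorem 1.1

Let $\mathcal E^0$ be the set of positive masses for which $\mathcal S^0_m$ is infinite. It is semialgebraic, and the fibres of $\mathcal S^0$ over it have dimension at least one. By Proposition 5.1, $\dim\mathcal E^0\le n-2$. By Theorem 4.3, also $\dim\mathcal E^*\le n-2$.

Let $\mathcal A$ be the Zariski closure of $\mathcal E^0\cup\mathcal E^*$. A semialgebraic set and its Zariski closure have the same dimension [BCR98, §2.8], so $\dim\mathcal A\le n-2$. For positive $m\notin\mathcal A$ the fibre $\mathcal S_m$ is finite. $\square$

**Remark 6.1.** On an arc, (2.3) and the inequality $2p+p^{-2}\ge3$ give $U>\sum_{i<j}m_im_j$. For five bodies, Liu and Liu [LL26b] combine this bound with the local equations to exclude the poles of $c$. The bound does not exclude them in general.

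Take the six masses $(1,\varepsilon,\varepsilon,1,\varepsilon,\varepsilon)$ and the pairing $I_+=\{1,2,3\}$, $I_-=\{4,5,6\}$, which satisfies (1.2). With real cube roots, the value of $U$ at such a pole would be $2^{1/3}(1+2\varepsilon)^2$. For small $\varepsilon$ this exceeds

$$\sum_{i<j}m_im_j=(1+2\varepsilon)^2+4\varepsilon+2\varepsilon^2 .$$

## 7. The logarithmic potential

*Proof of Theorem 1.3.* The proof of Lemma 2.1 applies with $r_{ij}^{-2}$ in place of $r_{ij}^{-3}$. With $b_{ij}=r_{ij}^{-2}$ it gives

$$b_{ij}=1-x_ix_j,\qquad\sum_im_ix_i=0,\qquad\sum_{j\ne i}\frac{m_jx_j}{b_{ij}}=c.\tag{7.1}$$

Suppose that some positive masses have infinitely many Dziobek configurations. As in §2.3 we obtain an arc and a curve $C$ on which some $x_i$ has a pole.

By (7.1), $\sum_{i<j}m_im_j\,db_{ij}/b_{ij}=-c\sum_im_i\,dx_i=0$ on $C$. Taking residues, we find that at every place

$$\sum_{i<j}m_im_j\operatorname{ord}(b_{ij})=0.\tag{7.2}$$

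Multiplying the last equation of (7.1) by $m_ix_i$ gives

$$c\,m_ix_i=\sum_{j\ne i}h_{ij},\qquad h_{ij}=m_im_j\,\frac{x_ix_j}{1-x_ix_j}.\tag{7.3}$$

The function $h_{ij}$ is bounded at a place unless $x_ix_j\to1$. At a pole of $x$ we define $\alpha$ and $T$ as in Lemma 3.1. Again $|T|\ge2$.

*Case 1: $c\not\equiv0$.* At a pole of $x$, let $A\subset T$ be a class. We add the equations (7.3) over $A$ and subtract those over $A^*$. The unbounded terms cancel, as in Lemma 2.3, and so $c=O(s^\alpha)$. Thus $c$ vanishes at every pole of $x$.

It follows that $c$ has a pole, and that all $x_i$ are finite there. At this place no $b_{ij}$ has a pole. By the last equation of (7.1), some $b_{ij}$ has a zero. This contradicts (7.2).

*Case 2: $c\equiv0$.* At a pole of $x$, let $B$ be the set of bodies for which $x_j$ has a zero of order exactly $\alpha$. We add the equations (7.3) over $T$ and subtract those over $B$. The terms with one index in $T$ and the other in $B$ cancel. The remaining terms are of two kinds.

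- If $j\in B$ and $k\notin T$, then $x_jx_k\to0$. So $h_{jk}\to0$.
- If $i\in T$ and $k\notin B$, then $x_ix_k$ tends to $0$ or to $\infty$. So $h_{ik}$ tends to $0$ or to $-m_im_k$.

The limit $-m_im_k$ occurs whenever $i$ and $k$ are distinct elements of $T$. Hence the sum has a negative limit. But it is identically zero, because $c\equiv0$.

Both cases are impossible. $\square$

## References

[AK12] A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane, *Ann. of Math.* 176 (2012), 535–588.

[BCR98] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[CT26] Z. Chen and Z. Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

[Dia26] T. Dias, The Veronese geometry of Dziobek configurations and generic finiteness for homogeneous potentials, arXiv:2601.07962.

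[vdDM96] L. van den Dries and C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996), 497–540.

[Dzi00] O. Dziobek, Ueber einen merkwürdigen Fall des Vielkörperproblems, *Astron. Nachr.* 152 (1900), 33–46.

[HJ11] M. Hampton and A. Jensen, Finiteness of spatial central configurations in the five-body problem, *Celestial Mech. Dynam. Astronom.* 109 (2011), 321–332.

[HM06] M. Hampton and R. Moeckel, Finiteness of relative equilibria of the four-body problem, *Invent. Math.* 163 (2006), 289–312.

[HM09] M. Hampton and R. Moeckel, Finiteness of stationary configurations of the four-vortex problem, *Trans. Amer. Math. Soc.* 361 (2009), 1317–1332.

[LL26a] K. Liu and Y. Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

[LL26b] K. Liu and Y. Liu, Finiteness of Dziobek central configurations in the Newtonian five-body problem, arXiv:2610.32751.

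[LL26c] K. Liu and Y. Liu, Generic finiteness of planar central configurations in the Newtonian $N$-body problem, arXiv:2612.21783.

[Moe01] R. Moeckel, Generic finiteness for Dziobek configurations, *Trans. Amer. Math. Soc.* 353 (2001), 4673–4686.

[Sma98] S. Smale, Mathematical problems for the next century, *Math. Intelligencer* 20 (1998), no. 2, 7–15.

[Tom26a] T. S. Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

[Tom26b] T. S. Tomar, Finiteness of central configurations of six bodies in the plane for all positive masses, arXiv:2612.44272.

[Win41] A. Wintner, *The Analytical Foundations of Celestial Mechanics*, Princeton University Press, 1941.
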